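\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
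\newcommand{\Cq}{\mathcal C_q}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tRi}{\widetilde{\mathbf R}^\imath}
\newcommand{\tk}{\widetilde k}
\newcommand{\tK}{\widetilde K}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\lead}{lead}

\begin{document}

\title[Quiver varieties and $\imath$quantum groups]{Quiver varieties and $\imath$quantum groups:\\ a proof via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Wang realized the quasi-split universal $\imath$quantum groups of type ADE as quantum Grothendieck rings of Nakajima-Keller-Scherotzke quiver varieties, subject to a hypothesis on local systems. We give a short proof of their theorem inside an algebra of $v$-commuting monomials. The relations are read off from a few coefficients, and bijectivity follows from a computation of leading terms, with no appeal to the theorem of Hernandez-Leclerc. We also prove the hypothesis, so that the realization holds for every Dynkin $\imath$quiver.
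\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Nakajima \cite{Na04} and Varagnolo-Vasserot \cite{VV03} built quantum Grothendieck rings out of perverse sheaves on graded quiver varieties. Hernandez-Leclerc \cite{HL15} identified one such ring with half a quantum group of type ADE, and Qin \cite{Qin16} obtained the whole Drinfeld double from cyclic quiver varieties. Keller-Scherotzke \cite{KS16} and Scherotzke \cite{Sch19} placed these spaces in a larger family attached to mesh categories, now called NKS quiver varieties.

Let $(Q,\varrho)$ be a Dynkin $\imath$quiver, that is, a Dynkin quiver with an automorphism $\varrho$ such that $\varrho^2=\mathrm{Id}$. Lu-Wang \cite{LW21} attached NKS varieties to $(Q,\varrho)$ and showed that their quantum Grothendieck ring $\tRi$ is the universal $\imath$quantum group $\tUi$ of \cite{LW22}, whose central reductions are Letzter's coideal subalgebras \cite{Let99}. Their theorem assumes that only trivial local systems occur in certain direct images, which is known from \cite{Na01,Na04} when the varieties are cyclic. It is the starting point of the comparison by Lu-Pan \cite{LP26} of the geometric and Hall algebra constructions of dual canonical bases.

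The proof in \cite{LW21} has three parts. First, the singular NKS category is identified with an $\imath$quiver algebra, and the intermediate extensions of its small modules are determined. Next, the $\imath$Serre relations are checked by decomposing complexes of sheaves, case by case in rank two. Finally, a filtration of $\tRi$ and a comparison with graded quiver varieties reduce bijectivity to results of \cite{HL15,LeP13,Qin16}.

\subsection{Goal}

Our aim is a direct proof which needs none of these three parts. From \cite{LW21} we take only definitions. From geometry we quote the basic properties of NKS varieties and the restriction formula, which already enter the construction of $\tRi$. From algebra we quote Auslander-Reiten (AR) theory for Dynkin quivers, the PBW theorem, and the relations satisfied by the generators of $\tUi$.

\subsection{Main results}

The ring $\tRi$ has a basis $\{L(\bv,\bw)\}$ dual to intersection cohomology complexes; see \S\ref{subsec:ring}, and see \eqref{eq:vi} for $\bv^i,\bw^i$. Fix a set $\I_\varrho$ of representatives of the $\varrho$-orbits on $\I=Q_0$.

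\begin{mainthm}[Theorem~\ref{thm:main}; {\cite[Theorem C]{LW21}}]\label{thm:A}
For every Dynkin $\imath$quiver, the assignments
\begin{equation}\label{eq:kappa}
\begin{aligned}
B_i&\mapsto \frac{v}{1-v^2}L(0,\one_{\sigma S_i})\quad(i\in\I_\varrho),&\qquad
B_i&\mapsto \frac{v}{v^2-1}L(0,\one_{\sigma S_i})\quad(i\notin\I_\varrho),\\
\tk_i&\mapsto L(\bv^i,\bw^i)\quad(\varrho i\ne i),&
\tk_i&\mapsto -v^{-1}L(\bv^i,\bw^i)\quad(\varrho i=i)
\end{aligned}
\end{equation}
define a $\Q(v^{1/2})$-algebra isomorphism $\widetilde\kappa:\tUi\to\tRi$.
\end{mainthm}

The $q,t$-character embeds $\tRi$ in an algebra of $v$-commuting monomials, and the minimal exponents of a character are $l$-dominant pairs. These pairs form a free commutative monoid, with one generator for each positive root and one for each $\tk_i$. At most three of them lie in the degree of any defining relation of $\tUi$, so the relations are quickly checked. Each generator of the monoid is the leading exponent of an element in the image of $\widetilde\kappa$; for a non-simple root, this element is a single $v$-commutator. Counting leading exponents then gives surjectivity and injectivity together.

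A separate argument makes Theorem~\ref{thm:A} unconditional. We do not know of an earlier proof that covers all Dynkin $\imath$quivers.

\begin{mainthm}[Theorem~\ref{thm:hyp}]\label{thm:B}
The hypothesis of \cite{LW21} on local systems holds for every Dynkin $\imath$quiver.
\end{mainthm}

\subsection{Related work}

The character map comes from \cite{Na04,VV03}, and we use it in the form found in \cite{KQ14}. Testing identities on dominant monomials is a standard technique; see \cite{FM01,HL15}. Quiver Grassmannians appear as central fibres in \cite{Lus98,ST11} and as arbitrary fibres in \cite{KS16,Sch19}; Lemma~\ref{lem:fibre} is a version of those results. The content of Proposition~\ref{prop:monoid} is known from \cite{HL15,LeP13,Qin16,LW21}. We include short proofs of both. The commutator in Proposition~\ref{prop:generate} is modelled on the construction of root vectors from minimal pairs \cite{Mc15}, with minimality measured by the Hom-order \cite{Bo96}. For other quiver varieties, triviality of local systems was proved geometrically by Li \cite{Li22}.

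\subsection{The organization}

Section~\ref{sec:NKS} recalls the varieties and the ring $\tRi$. Section~\ref{sec:pairs} treats $l$-dominant pairs and characters. The relations are verified in Section~\ref{sec:relations}, and Theorem~\ref{thm:A} is proved in Section~\ref{sec:main}. Appendix~\ref{app} proves Theorem~\ref{thm:B}; a reader who grants the hypothesis, as in \cite{LW21}, can omit it.

\subsection{Notations}

We work over $k=\C$. The varieties and maps in question are defined over $\Q$, so any algebraically closed field of characteristic zero gives the same ring. All modules are right modules.

\smallskip
$\triangleright$ $S_i$, $I_i$ -- the simple and the indecomposable injective $kQ$-modules,

$\triangleright$ $\alpha_i$ -- the dimension vector of $S_i$,

$\triangleright$ $\hom$, $\ext$ -- the dimensions of $\Hom_{kQ}$ and $\Ext^1_{kQ}$,

$\triangleright$ $n_{ij}=\ext(S_j,S_i)$ -- the number of arrows $i\to j$; one has $n_{\varrho i,\varrho j}=n_{ij}$ and $n_{i,\varrho i}=0$,

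$\triangleright$ $c_{ij}=2\delta_{ij}-n_{ij}-n_{ji}$ -- the Cartan matrix,

$\triangleright$ $\langle\cdot,\cdot\rangle$ -- the Euler form $\hom-\ext$,

$\triangleright$ $\langle\bw,\bw'\rangle_a=\langle\bw,\bw'\rangle-\langle\bw',\bw\rangle$, so that $\langle\alpha_i,\alpha_j\rangle_a=n_{ij}-n_{ji}$,

$\triangleright$ $\cD_Q$, $\Sigma$, $\tau$ -- the bounded derived category of $kQ$, its shift and AR translation,

$\triangleright$ $D$ -- the $k$-linear dual.

\section{NKS quiver varieties for $\imath$quivers}\label{sec:NKS}

In this section, we set up the objects appearing in Theorem~\ref{thm:A} and describe the fibres of the maps from smooth to affine quiver varieties.

\subsection{NKS categories}\label{subsec:cat}

The AR quiver of $\cD_Q$ is $\Z Q$. Let $F$ be the composite of $\Sigma$ and the autoequivalence induced by $\varrho$. Each $F$-orbit of vertices contains exactly one module. Thus the vertex set of the translation quiver $\Z Q/F$ is the set $\Gamma$ of isoclasses of indecomposable $kQ$-modules, and $\tau$ permutes $\Gamma$.

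Add to $\Z Q/F$ a \emph{frozen} vertex $\sigma S_i$ and arrows $\tau S_i\to\sigma S_i\to S_i$ for each $i\in\I$. Let $\cR$ be the path algebra of the new quiver modulo the mesh relations: for each $x\in\Gamma$, the paths $\tau x\to y\to x$ of the mesh ending at $x$, with $y$ frozen or not, sum to zero. Let $\epsilon$ be the sum of the frozen idempotents, and put $\cS=\epsilon\cR\epsilon$ and $\cP=\cR/\cR\epsilon\cR$. These are the categories $\cR^\imath,\cS^\imath,\cP^\imath$ of \cite{LW21}. An arrow $y\to x$ acts on a module $M$ by a map $M(x)\to M(y)$.

For a $kQ$-module $M$, let $\one_M\in\N^\Gamma$ record the multiplicities of its indecomposable summands. For $\bv\in\Z^\Gamma$ and $\bw\in\Z^\I$, define elements of $\Z^\Gamma$ by
\[
(\tau^*\bv)(x)=\bv(\tau x),\qquad
(\Cq\bv)(x)=\bv(x)+\bv(\tau x)-\sum_{y\to x}\bv(y),\qquad
\sigma^*\bw=\sum_i\bw_i\one_{S_i},
\]
where $y\to x$ runs over the arrows of $\Z Q/F$. Let $J_x=D\cP(x,-)$ be the injective $\cP$-module at $x\in\Gamma$, and put $J_\bu=\bigoplus_xJ_x^{\oplus\bu(x)}$ for $\bu\in\N^\Gamma$.

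By Happel's theorem \cite[Chapter I]{Ha88}, $\cP$ is the category of indecomposable objects of $\cD_Q/F$. We record the standard consequences that we need.

\begin{itemize}
\item[(P1)] $\cP(x,y)=\Hom_{kQ}(x,y)\oplus\Ext^1_{kQ}(x,\varrho y)$, and the second summands form an ideal. In particular $\cP$ is finite-dimensional.
\item[(P2)] $J_x\cong\cP(-,\tau\varrho x)$ by Serre duality. So $J_x$ has simple socle at $x$ and simple top at $\tau\varrho x$.
\item[(P3)] $\Cq\dimv J_x=\one_x+\one_{\varrho x}$.
\item[(P4)] The mesh of $\Z Q/F$ ending at a non-projective $x$ is the almost split sequence. If $x$ is projective, then $\tau x\in\Gamma$ is injective, and the middle term of the mesh is the sum of $\rad x$ and an injective module.
\end{itemize}

For (P3), apply $\Hom_{\cD_Q}(z,-)$, with $z$ indecomposable, to an AR triangle $\tau y\to E\to y\to\Sigma\tau y$. The first map acquires a kernel of dimension $\delta_{\Sigma z,y}$ and the second a cokernel of dimension $\delta_{z,y}$. Now sum over $z$ in the $F$-orbit of $x$.

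\subsection{Quiver varieties and their fibres}\label{subsec:var}

A dimension vector for $\cR$ is a pair $m=(\bv,\bw)\in\N^\Gamma\times\N^\I$; here the unit vector $\one_{\sigma S_i}$ is identified with $\alpha_i$. We call $\bw$ the \emph{degree} of $m$. For $\be\in\N^\Gamma$ we write $m+\be=(\bv+\be,\bw)$ and $m+\be\ge m$. Put
\[
\bu(m)=\sigma^*\bw-\Cq\bv .
\]

The functor $M\mapsto M\epsilon$ has the right adjoint $K_RN=\Hom_\cS(\cR\epsilon,N)$, and $(K_RN)\epsilon=N$. Let $K_{LR}N$ be the submodule of $K_RN$ generated by $N$. An $\cR$-module $M$ is \emph{stable} if no nonzero submodule is killed by $\epsilon$, or equivalently, if the unit $M\to K_R(M\epsilon)$ is injective.

Let $\cM(m)$ be the variety of stable modules of dimension vector $m$, modulo base change at the vertices of $\Gamma$. Let $\cM_0(\bw)=\rep(\bw,\cS)$ be the variety of $\cS$-module structures on $\bigoplus_ik^{\bw_i}$. We quote the following from \cite[\S3]{Sch19}; see also \cite[\S2]{SS16}.

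\begin{itemize}
\item[(G1)] $\cM(m)$ is smooth, quasi-projective and of pure dimension, and the map $\pi:\cM(m)\to\cM_0(\bw)$, $M\mapsto M\epsilon$, is proper.
\item[(G2)] The sets $\cM_0^\reg(m)=\{N\mid\dimv K_{LR}N=m\}$ partition $\cM_0(\bw)$ into finitely many smooth locally closed strata. An open subset of $\cM(m)$ is mapped homeomorphically onto $\cM_0^\reg(m)$ by $\pi$.
\end{itemize}

The pair $m$ is \emph{$l$-dominant} if $\bu(m)\ge0$, and \emph{strongly $l$-dominant} if moreover $\cM_0^\reg(m)\neq\emptyset$. We write $\Gr_\be(J)$ for the projective variety of submodules of $J$ with dimension vector $\be$.

\begin{lemma}[cf. \cite{KS16,Sch19}]\label{lem:fibre}
Let $m=(\bv,\bw)$ and $N\in\cM_0^\reg(m)$. Then $\bu(m)\ge0$ and $K_RN/K_{LR}N\cong J_{\bu(m)}$. Taking preimages in $K_RN$ gives a bijection from $\Gr_{\bv'-\bv}(J_{\bu(m)})$ onto the fibre of $\cM(\bv',\bw)$ over $N$.
\end{lemma}

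\begin{proof}
For $x\in\Gamma$ and an $\cR$-module $M$, let $H^0(M),H^1(M),H^2(M)$ be the cohomology of the mesh complex
\[
M(x)\longrightarrow\bigoplus_{y\to x}M(y)\longrightarrow M(\tau x),
\]
where $y$ may be frozen. This complex comes from the first three terms of a projective resolution of the simple module $k_x$. Hence $H^0(M)=\Hom(k_x,M)$ and $H^1(M)=\Ext^1(k_x,M)$ over $\cR$, and also over $\cP$ if $M\epsilon=0$.

By adjunction $H^0(K_RN)=0$, and so $H^0(K_{LR}N)=0$. Any extension $0\to K_RN\to E\to k_x\to0$ is split by the unit $E\to K_RN$, so $H^1(K_RN)=0$. Finally $H^2(K_{LR}N)=0$, because $K_{LR}N$ is generated at the frozen vertices. For the $\cP$-module $J=K_RN/K_{LR}N$, the long exact sequence now gives
\[
H^1(J)=0,\qquad \dim H^0(J)=\dim H^1(K_{LR}N)=\bu(m)(x),
\]
the last equality by taking the Euler characteristic. Thus $J$ is injective, with socle of dimension vector $\bu(m)$.

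The unit identifies the points of the fibre with the submodules of $K_RN$ of dimension vector $(\bv',\bw)$. Every such submodule contains $N$, and therefore $K_{LR}N$.
\end{proof}

\subsection{Quantum Grothendieck rings}\label{subsec:ring}

Put $\pi(m)=\pi_!\underline k_{\cM(m)}[\dim\cM(m)]$. Let $\cL(m)$ be the sum of the complexes $\IC(C)$, with trivial local systems, over the connected components $C$ of $\cM_0^\reg(m)$; it is zero if the stratum is empty. Let $v$ act as the shift $[1]$. The following statement is the hypothesis made in \cite{LW21}. Its proof in Appendix~\ref{app} uses nothing from Sections~\ref{sec:pairs}--\ref{sec:main}.

\begin{theorem}\label{thm:hyp}
We have $\pi(m)\cong\bigoplus_{m'\le m}a_{m,m'}\cL(m')$, where $a_{m,m}=1$ and each $a_{m,m'}\in\N[v,v^{-1}]$ is invariant under $v\mapsto v^{-1}$.
\end{theorem}

Let $K_\bw$ be the free $\Z[v,v^{-1}]$-module on the $\cL(m)$, for $m$ strongly $l$-dominant of degree $\bw$. By Theorem~\ref{thm:hyp}, it contains and is spanned by the $\pi(m)$ of degree $\bw$. Define
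\[
\tRi=\bigoplus_{\bw\in\N^\I}\tRi_\bw,\qquad
\tRi_\bw=\Hom_{\Z[v,v^{-1}]}\big(K_\bw,\Q(v^{1/2})\big),
\]
and let $\{L(m)\}$ be the basis dual to $\{\cL(m)\}$. For $m=(\bv,\bw)$ and $m'=(\bv',\bw')$, set
\begin{align*}
d(m,m')&=\bu(m)\cdot\tau^*\bv'+\bv\cdot\sigma^*\bw',\\
\omega(m,m')&=d(m',m)-d(m,m')-\tfrac12\langle\bw,\bw'\rangle_a ,
\end{align*}
where the dot is the standard inner product on $\Z^\Gamma$. The product of $\tRi$ is dual to the restriction functor twisted by $v^{-\frac12\langle\bw_1,\bw_2\rangle_a}$. By \cite[Proposition 4.8]{SS16} (after \cite[Lemma 4.1]{VV03}), this twisted functor satisfies
\begin{equation}\label{eq:res}
\Delta_{\bw_1,\bw_2}\pi(m)=\sum_{m_1+m_2=m}v^{\omega(m_1,m_2)}\,\pi(m_1)\boxtimes\pi(m_2),
\end{equation}
where $m_1,m_2$ have degrees $\bw_1,\bw_2$. This formula determines the product. In particular it fixes the order of the two factors, which is the order used in \cite{LW21}.

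The form $\omega$ is bilinear and alternating. For $m=(\bv,\bw)$ we have
\begin{align}
\omega\big((\be,0),m\big)&=\bu(m)\cdot(\tau^*\be-\be),\label{eq:om1}\\
\omega\big(m,(0,\alpha_j)\big)&=\bv(\tau S_j)-\bv(S_j)-\tfrac12\langle\bw,\alpha_j\rangle_a.\label{eq:om2}
\end{align}
The second formula is immediate. The first uses $\Cq\be\cdot\tau^*\bv=\be\cdot\Cq\bv$, which holds because the arrows $y\to x$ correspond bijectively to the arrows $\tau x\to y$.

\section{The $l$-dominant pairs and characters}\label{sec:pairs}

In this section, we list all the $l$-dominant pairs, introduce the character map, and describe the characters of the elements in \eqref{eq:kappa}.

\subsection{The monoid of $l$-dominant pairs}

For $i\in\I$, put
\begin{equation}\label{eq:vi}
\bv^i=\dimv J_{S_i},\qquad \bw^i=\alpha_i+\alpha_{\varrho i},
\end{equation}
and introduce the pairs
\[
\lambda_i=(0,\alpha_i),\qquad \mu_i=(\bv^i,\alpha_i),\qquad \eta_i=(\bv^i,\bw^i).
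\]
By (P2), $\bv^i(\tau S_j)=\dim\cP(S_j,S_{\varrho i})$. So (P1) gives
\begin{equation}\label{eq:values}
\bv^i(S_j)=\delta_{ij}+n_{j,\varrho i},\qquad
\bv^i(\tau S_j)=\delta_{\varrho i,j}+n_{ij},\qquad
\bv^i(I_j)=\delta_{ij}.
\end{equation}

For a $kQ$-module $M$, let $M^{ss}$ be the sum of its composition factors, and put
\[
m_M=(\bv_M,\dimv M),\qquad \bv_M(x)=\hom(M^{ss},x)-\hom(M,x).
\]
Then $\bv_M\ge0$, and $\bv_M$ vanishes at the injective modules. Also $m_{M\oplus M'}=m_M+m_{M'}$ and $m_{S_i}=\lambda_i$. With $\bw=\dimv M$, we have
\begin{equation}\label{eq:valuesM}
\bv_M(S_i)=\bw_i-\hom(M,S_i),\qquad \bv_M(\tau S_i)=\bw_i-\hom(S_i,M).
\end{equation}
Indeed, both sides of the second formula vanish if $S_i$ is projective. Otherwise apply $\hom(-,\tau S_i)=\ext(S_i,-)=\hom(S_i,-)-\langle\alpha_i,\bw\rangle$ to $M^{ss}$ and $M$.

\begin{proposition}\label{prop:monoid}
The $l$-dominant pairs are exactly the sums $m_M+\sum_ia_i\eta_i$, where $M$ is a $kQ$-module and $a_i\in\N$. Such a pair $m=(\bv,\bw)$ determines $M$ and $a_i$ through $\one_M=\bu(m)$ and $a_i=\bv(I_i)$.
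\end{proposition}

\begin{proof}
If $0\to\tau x\to E\to x\to0$ is almost split, then $\hom(M,x)+\hom(M,\tau x)-\hom(M,E)=\one_M(x)$. If $x$ is projective, then $\hom(M,x)-\hom(M,\rad x)=\one_M(x)$. Since $\bv_M$ vanishes at injectives, (P4) gives $\Cq\bv_M=\one_{M^{ss}}-\one_M$, that is, $\bu(m_M)=\one_M$. By (P3), $\bu(\eta_i)=0$. Hence the endomorphism
\[
m=(\bv,\bw)\longmapsto\big(\bu(m),(\bv(I_i))_{i\in\I}\big)
\]
of $\Z^\Gamma\times\Z^\I$ sends the elements $m_x$ $(x\in\Gamma)$ and $\eta_i$ $(i\in\I)$ to the standard basis. It is surjective, hence bijective, and the assertion follows.
\end{proof}

We denote by $p(\bw)$ the number of $l$-dominant pairs of degree $\bw$. It counts the isoclasses $M$ and tuples $(a_i)\in\N^\I$ with $\dimv M+\sum_ia_i\bw^i=\bw$.

\subsection{Characters}

Let $\mathcal T$ be the $\Q(v^{1/2})$-algebra with basis $\{T^m\mid m\in\N^\Gamma\times\N^\I\}$ and product $T^mT^{m'}=v^{\omega(m,m')}T^{m+m'}$. The \emph{character} of $f\in\tRi_\bw$ is
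\[
\chi(f)=\sum_{m\text{ of degree }\bw}f_m\,T^m,\qquad f_m=f(\pi(m)).
\]
We call $f_m$ the \emph{coefficient} of $f$ at $m$, and call $m$ an \emph{exponent} of $f$ if $f_m\ne0$. Each point $N\in\cM_0(\bw)$ defines an element $\delta_N\in\tRi_\bw$ by taking stalks:
\[
\delta_N(\cF)=\sum_n\dim\mathcal H^{-n}(\cF)_N\;v^n .
\]

\begin{lemma}\label{lem:char}
\begin{itemize}
\item[(i)] Let $N\in\cM_0^\reg(m)$. The exponents of $\delta_N$ are exactly the pairs $m+\dimv U$, for submodules $U\subseteq J_{\bu(m)}$. The exponents of $L(m)$ are among these, and $L(m)_m=1$.
\item[(ii)] Every minimal exponent of $f\in\tRi_\bw$ is strongly $l$-dominant. In particular, $f$ is determined by its coefficients at $l$-dominant pairs.
\item[(iii)] The map $\chi:\tRi\to\mathcal T$ is an injective algebra homomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The stalk of $\pi(m')$ at $N$ is a shift of the cohomology of the fibre. It is nonzero exactly when the fibre is nonempty, so Lemma~\ref{lem:fibre} gives the first claim. We have $L(m)_{m'}=a_{m',m}$. If this is nonzero, then so is the stalk of $\pi(m')$ at $N$.

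(ii) Write $f=\sum c_mL(m)$. By (i), each exponent of $f$ lies above some $m$ which is minimal subject to $c_m\ne0$. For such $m$ we have $f_m=c_m\neq0$.

(iii) The sum defining $\chi(f)$ is finite by (i), and $\chi$ is injective by (ii). Multiplicativity restates \eqref{eq:res}.
\end{proof}

\begin{lemma}\label{lem:gens}
The pairs $\lambda_i$ and $\eta_i$ are strongly $l$-dominant. The elements $L_i:=L(\lambda_i)$ and $\K_i:=L(\eta_i)$ have the following properties.
\begin{itemize}
\item[(i)] $\chi(\K_i)=T^{\eta_i}$.
\item[(ii)] $L_i$ has coefficient $1$ at $\lambda_i$ and at $\mu_i$. Each exponent $(\be,\alpha_i)$ of $L_i$ satisfies
\[
\be\le\bv^i,\qquad \be(S_i)=0\ \Rightarrow\ \be=0,\qquad \be(\tau S_{\varrho i})\ne0\ \Rightarrow\ \be=\bv^i.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $J=J_{S_i}$. By \eqref{eq:values}, $J(S_i)$ and $J(\tau S_{\varrho i})$ are lines. By (P2), the first lies in every nonzero submodule of $J$, and the second generates $J$.

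(i) Extend $J$ by a line $\ell$ at $\sigma S_i$ and another line $\ell'$ at $\sigma S_{\varrho i}$. Let the arrows at frozen vertices act by isomorphisms $J(S_i)\to\ell$ and $\ell'\to J(\tau S_{\varrho i})$, and by zero otherwise. Each path $\tau S_j\to\sigma S_j\to S_j$ acts by zero, so we obtain an $\cR$-module $M$ of dimension vector $\eta_i$. It is stable and generated by $M\epsilon$, whence $M\cong K_{LR}(M\epsilon)$. Thus $\eta_i$ is strongly $l$-dominant. As $\bu(\eta_i)=0$, Lemma~\ref{lem:char}(i) gives the character.

(ii) The only $l$-dominant pair of degree $\alpha_i$ is $\lambda_i$. So $\cM_0(\alpha_i)=\cM_0^\reg(\lambda_i)$, and this is a point because $\cM(\lambda_i)$ is. By Lemma~\ref{lem:fibre}, $\cM(\mu_i)$ is also a point, so $\pi(\mu_i)=\cL(\lambda_i)$. This gives the two coefficients. The remaining claims hold because $\be$ is the dimension vector of a submodule of $J$, by Lemma~\ref{lem:char}(i).
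\end{proof}

\section{Relations in the quantum Grothendieck ring}\label{sec:relations}

In this section, we verify the defining relations of $\tUi$ for $L_i$ and $\K_i$. All products are computed in $\mathcal T$, and all lists of $l$-dominant pairs come from Proposition~\ref{prop:monoid}.

\subsection{Commutation relations}

\begin{lemma}\label{lem:comm}
For $i,j\in\I$, we have $\K_i\K_j=\K_j\K_i$ and $\K_iL_j=v^{c_{\varrho i,j}-c_{ij}}L_j\K_i$. If $c_{ij}=0$, then
\[
L_iL_j-L_jL_i=\delta_{\varrho i,j}(v-v^{-1})(\K_i-\K_j).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:om2} and \eqref{eq:values},
\[
\omega(\eta_i,\lambda_j)=\delta_{\varrho i,j}+n_{ij}-\delta_{ij}-n_{j,\varrho i}-\tfrac12(n_{ij}-n_{ji}+n_{\varrho i,j}-n_{j,\varrho i})=\tfrac12(c_{\varrho i,j}-c_{ij}).
\]
Since $\bu(\eta_i)=0$, formula \eqref{eq:om1} extends this to
\begin{equation}\label{eq:eta}
\omega\big(\eta_i,(\bv,\bw)\big)=\tfrac12\sum_j(c_{\varrho i,j}-c_{ij})\bw_j.
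\end{equation}
The right side vanishes for $\varrho$-invariant $\bw$. The first two relations now follow from $\chi(\K_i)=T^{\eta_i}$.

Let $c_{ij}=0$. The $l$-dominant pairs of degree $\alpha_i+\alpha_j$ are $\lambda_i+\lambda_j$ and, if $j=\varrho i$, also $\eta_i$ and $\eta_j$. At $\lambda_i+\lambda_j$ both sides have coefficient $0$, as $\omega(\lambda_i,\lambda_j)=0$. Suppose $j=\varrho i$. Since $\bv^i(S_j)=0$, Lemma~\ref{lem:gens}(ii) shows that $\mu_i+\lambda_j$ is the only way to write $\eta_i$ as a sum of exponents of $L_i$ and $L_j$. We have $\omega(\mu_i,\lambda_j)=1$ by \eqref{eq:om2} and \eqref{eq:values}, so the commutator has coefficient $v-v^{-1}$ at $\eta_i$. By symmetry, its coefficient at $\eta_j$ is $v^{-1}-v$. Now apply Lemma~\ref{lem:char}(ii).
\end{proof}

\subsection{The $\imath$Serre relations}

\begin{proposition}\label{prop:serre}
If $c_{ij}=-1$, then
\[
L_i^2L_j-(v+v^{-1})L_iL_jL_i+L_jL_i^2=-\delta_{i,\varrho i}(v-v^{-1})^2\,\K_iL_j .
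\]
\end{proposition}

\begin{proof}
Put $s=\omega(\lambda_i,\lambda_j)=\frac12(n_{ji}-n_{ij})=\pm\frac12$. The left side equals
\[
\Theta=L_ig-v^{-2s}gL_i,\qquad\text{where } g=L_iL_j-v^{2s}L_jL_i .
\]
Let $Z$ be the indecomposable module of dimension vector $\alpha_i+\alpha_j$.

\smallskip
(1) \underline{The relation up to a scalar}. As $j\ne\varrho i$, the $l$-dominant pairs of degree $\alpha_i+\alpha_j$ are $\lambda_i+\lambda_j$ and $m_Z$. The coefficient of $g$ at the first is zero, so all exponents of $g$ are $\ge m_Z$ by Lemma~\ref{lem:char}(ii). By \eqref{eq:om2} and \eqref{eq:valuesM},
\[
\omega(m_Z,\lambda_i)=\hom(Z,S_i)-\hom(S_i,Z)-s=n_{ji}-n_{ij}-s=s.
\]
Hence the two terms of $\Theta$ cancel at $\lambda_i+m_Z$, and all exponents of $\Theta$ are $>\lambda_i+m_Z$.

The $l$-dominant pairs of degree $2\alpha_i+\alpha_j$ are $2\lambda_i+\lambda_j$, $\lambda_i+m_Z$ and, if $\varrho i=i$, also $\eta_i+\lambda_j$. So $\Theta=0$ if $\varrho i\ne i$. If $\varrho i=i$, then evaluation at $I_i$ shows that, of these three, just the last is an exponent of $\K_iL_j$. Hence $\Theta=c\,\K_iL_j$ for a scalar $c$.

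\smallskip
(2) \underline{The scalar}. Let $\varrho i=i$. Then $\eta_i=\lambda_i+\mu_i$ lies in the radical of $\omega$, by \eqref{eq:eta}. Put $\nu=\lambda_j$ if $i\to j$, and $\nu=\mu_j$ if $j\to i$. In both cases \eqref{eq:om2} and \eqref{eq:values} give $\omega(\nu,\lambda_i)=\frac12$. It follows that $\omega(\nu,\mu_i)=-\frac12$; also $\omega(\lambda_i,\mu_i)=0$. The coefficient of $\K_iL_j$ at $\eta_i+\nu$ is $1$, so $c=\Theta_{\eta_i+\nu}$.

Suppose that $\eta_i+\nu$ is a sum of exponents $(\be_1,\alpha_i),(\be_2,\alpha_i)$ of $L_i$ and $(\be_3,\alpha_j)$ of $L_j$. We apply Lemma~\ref{lem:gens}(ii). If $i\to j$, then $\bv^i(S_j)=0$ forces $\be_3=0$. If $j\to i$, then $\bv^i$, and with it $\be_1$ and $\be_2$, vanishes at $\tau S_{\varrho j}$, which forces $\be_3=\bv^j$. Either way $\be_1+\be_2=\bv^i$, and $\bv^i(S_i)=1$ gives $\{\be_1,\be_2\}=\{0,\bv^i\}$. So the three exponents are $\lambda_i,\mu_i,\nu$.

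Consequently $L_i^2L_j$, $L_iL_jL_i$ and $L_jL_i^2$ have coefficients $2$, $v+v^{-1}$ and $2$ at $\eta_i+\nu$. Thus $c=4-(v+v^{-1})^2=-(v-v^{-1})^2$.
\end{proof}

\section{Realization of $\imath$quantum groups}\label{sec:main}

In this section, we show that $\tUi$ and the subalgebra of $\tRi$ generated by the $L_i$ and $\K_i$ both have dimension $p(\bw)$ in degree $\bw$, and we deduce Theorem~\ref{thm:A}.

\subsection{The $\imath$quantum groups}

The Drinfeld double $\tU$ is the $\Q(v^{1/2})$-algebra with generators $E_i,F_i,\tK_i,\tK_i'$ $(i\in\I)$ and the following relations. The $\tK_i,\tK'_j$ all commute, the $E_i$ and the $F_i$ satisfy the quantum Serre relations, and
\begin{gather*}
[E_i,F_j]=\delta_{ij}\frac{\tK_i-\tK_i'}{v-v^{-1}},\qquad
\tK_iE_j=v^{c_{ij}}E_j\tK_i,\qquad \tK_iF_j=v^{-c_{ij}}F_j\tK_i,\\
\tK_i'E_j=v^{-c_{ij}}E_j\tK_i',\qquad \tK_i'F_j=v^{c_{ij}}F_j\tK_i'.
\end{gather*}
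As in \cite{Qin16,LW21}, the $\tK_i,\tK_i'$ are not inverted. There is a triangular decomposition $\tU=\tU^-\otimes\tU^0\otimes\tU^+$, with $\tU^0$ the polynomial ring in the $\tK_i,\tK_i'$.

The algebra $\tUi$ is the subalgebra generated by $B_i=F_i+E_{\varrho i}\tK_i'$ and $\tk_i=\tK_i\tK'_{\varrho i}$. These elements satisfy (see \cite[Proposition 6.4]{LW22}, after \cite{Let99,Ko14})
\begin{align}
\tk_i\tk_j=\tk_j\tk_i,\qquad \tk_iB_j&=v^{c_{\varrho i,j}-c_{ij}}B_j\tk_i,\label{eq:R1}\\
B_jB_i-B_iB_j&=\delta_{\varrho i,j}\frac{\tk_i-\tk_j}{v-v^{-1}}&&(c_{ij}=0),\label{eq:R2}\\
B_i^2B_j-(v+v^{-1})B_iB_jB_i+B_jB_i^2&=\delta_{i,\varrho i}\,v\,\tk_iB_j&&(c_{ij}=-1).\label{eq:R3}
\end{align}

\begin{lemma}[cf. \cite{Let99,Ko14}]\label{lem:Ui}
The relations \eqref{eq:R1}--\eqref{eq:R3} give a presentation of $\tUi$. For the grading with $\deg B_i=\alpha_i$ and $\deg\tk_i=\bw^i$, we have $\dim\tUi_\bw=p(\bw)$.
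\end{lemma}

\begin{proof}
Choose words $i_1\cdots i_r$ such that the products $F_{i_1}\cdots F_{i_r}$ form a basis of $\tU^-$, and consider the elements $B_{i_1}\cdots B_{i_r}\prod_i\tk_i^{a_i}$ with $a_i\in\N$. They span the algebra presented by \eqref{eq:R1}--\eqref{eq:R3}, since \eqref{eq:R2} and \eqref{eq:R3} are the Serre relations up to terms with fewer $B$'s. In $\tU$ they equal $F_{i_1}\cdots F_{i_r}\prod_i\tk_i^{a_i}$ up to terms with fewer $F$'s, so they are linearly independent by the triangular decomposition. Finally, by the PBW theorem and Gabriel's theorem, there are as many chosen words of weight $\gamma$ as isoclasses of $kQ$-modules of dimension vector $\gamma$.
\end{proof}

\subsection{Generators for $\tRi$}

Enumerate $\Gamma$ with the injective modules first, and order the pairs of each degree lexicographically by $\bv$. For a nonzero homogeneous $f\in\tRi$, let $\lead(f)$ be its smallest exponent in this order. It is minimal for $\le$, hence strongly $l$-dominant by Lemma~\ref{lem:char}(ii). Moreover $\lead(fg)=\lead(f)+\lead(g)$. Let $\mathbf A\subseteq\tRi$ be the subalgebra generated by the $L_i$ and $\K_i$.

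\begin{proposition}\label{prop:generate}
Every $l$-dominant pair of degree $\bw$ equals $\lead(f)$ for some $f\in\mathbf A_\bw$. Consequently every such pair is strongly $l$-dominant, and $\mathbf A_\bw=\tRi_\bw$ has dimension $p(\bw)$.
\end{proposition}

\begin{proof}
The second assertion follows from the first, as elements with distinct leading exponents are linearly independent and $\dim\tRi_\bw\le p(\bw)$. We prove the first by induction on $\sum_i\bw_i$. We have $\lead(L_i)=m_{S_i}$ and $\lead(\K_i)=\eta_i$. By Proposition~\ref{prop:monoid} and the additivity of $\lead$, it remains to treat $m_Z$, for $Z$ a non-simple indecomposable module with $\dimv Z=\bw$.

\smallskip
(1) \underline{An extension}. Among the decomposable modules of dimension vector $\bw$, choose $M$ with $\bv_M$ maximal for $\le$. Since $Z$ is the only indecomposable module of dimension vector $\bw$,
\begin{equation}\label{eq:max}
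m_{M'}>m_M\quad\Longrightarrow\quad M'\cong Z.
\end{equation}
We have $\ext(M,M)=\hom(M,M)-\langle\bw,\bw\rangle\ge 2-1$, while indecomposable modules have no self-extensions. So we can write $M=X\oplus Y$, with $Y$ indecomposable, in such a way that there is a non-split sequence $0\to X\to E\to Y\to0$. Let
\[
\partial:\Hom_{kQ}(X,-)\longrightarrow\Ext^1_{kQ}(Y,-)
\]
be its connecting map, and let $\be(x)$ be the rank of $\partial$ at $x\in\Gamma$. The long exact sequence gives $m_E=m_M+\be$. As $\partial(\mathrm{id}_X)\ne0$, we have $\be\ne0$, and so $E\cong Z$ by \eqref{eq:max}. The vector $\be$ has three properties.
\begin{itemize}
\item[(a)] It is the dimension vector of a submodule of $J_{\one_X}=D\cP(X,-)$. Indeed, the image of $\partial$ is a quotient of $\cP(X,-)$ by (P1).
\item[(b)] $\be(Y)=0$, because $\ext(Y,Y)=0$.
\item[(c)] $r:=\be(\tau Y)>0$. This follows from (b), since $\Cq\be=\one_M-\one_Z$ is positive at $Y$.
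\end{itemize}

\smallskip
(2) \underline{A commutator}. By induction there are points $N\in\cM_0^\reg(m_X)$ and $N'\in\cM_0^\reg(m_Y)$, and the elements $f=\delta_N$ and $g=\delta_{N'}$ lie in $\mathbf A$. Put $\theta=\omega(m_X,m_Y)$ and
\[
h=fg-v^{2\theta}gf\in\mathbf A_\bw .
\]
By Lemma~\ref{lem:char}(i), the exponents of $fg$ and $gf$ are $\ge m_M$. The two terms of $h$ cancel at $m_M$, so the exponents of $h$ are $>m_M$.

A nonzero submodule of $J_Y$ is nonzero at $Y$. By (b), therefore, $(m_X+\be)+m_Y$ is the only possible way to write $m_Z$ as a sum of exponents of $f$ and $g$. By \eqref{eq:om1} and (b), $\omega(m_X+\be,m_Y)=\theta+r$. Thus
\[
h_{m_Z}=f_{m_X+\be}\;g_{m_Y}\;v^\theta(v^r-v^{-r}),
\]
which is nonzero by (a), (c) and Lemma~\ref{lem:char}(i).

So $\lead(h)$ is lexicographically at most $m_Z$. Its $\bv$-component must then vanish at the injective modules, as $\bv_Z$ does. By Proposition~\ref{prop:monoid}, $\lead(h)=m_{M'}$ for some module $M'$. Since $m_{M'}>m_M$, we conclude from \eqref{eq:max} that $\lead(h)=m_Z$.
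\end{proof}

\subsection{The isomorphism}

Let $\boldsymbol\varsigma=(\varsigma_i)\in(\Q(v)^\times)^\I$ satisfy $\varsigma_i=\varsigma_{\varrho i}$. By \cite[Proposition 6.2]{LW22}, Letzter's algebra $\mathbf U^\imath_{\boldsymbol\varsigma}$ is the quotient of $\tUi$ by the relations $\tk_i=\varsigma_i$ $(\varrho i=i)$ and $\tk_i\tk_{\varrho i}=\varsigma_i^2$ $(\varrho i\ne i)$; its Cartan generator $k_j$ $(j\notin\I_\varrho)$ is the class of $\varsigma_j^{-1}\tk_j$. The reduced ring $\mathbf R^\imath$ is defined as the quotient of $\tRi$ by the relations $\K_i=-v\varsigma_i$ $(\varrho i=i)$ and $\K_i\K_{\varrho i}=\varsigma_i^2$ $(\varrho i\ne i)$.

\begin{theorem}\label{thm:main}
For every Dynkin $\imath$quiver, \eqref{eq:kappa} defines an isomorphism $\widetilde\kappa:\tUi\to\tRi$ of $\Q(v^{1/2})$-algebras. It descends to an isomorphism $\mathbf U^\imath_{\boldsymbol\varsigma}\to\mathbf R^\imath$ with $k_j\mapsto\varsigma_j^{-1}L(\bv^j,\bw^j)$ for $j\notin\I_\varrho$.
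\end{theorem}

\begin{proof}
In \eqref{eq:kappa}, $B_i$ is sent to $\pm L_i/(v-v^{-1})$, with opposite signs for $i$ and $\varrho i$ when these differ. So \eqref{eq:R1}--\eqref{eq:R3} become the identities of Lemma~\ref{lem:comm} and Proposition~\ref{prop:serre}, and $\widetilde\kappa$ is a homomorphism of graded algebras by Lemma~\ref{lem:Ui}. It is surjective by Proposition~\ref{prop:generate}. Both sides have dimension $p(\bw)$ in degree $\bw$, so it is bijective. It matches the relations defining the two quotients, which gives the last assertion.
\end{proof}

\appendix
\section{Triviality of the local systems}\label{app}

In this appendix, we prove Theorem~\ref{thm:hyp}. The point is that, over each stratum, $\pi$ is a fibre bundle with connected structure group. All pairs below have a fixed degree $\bw$, and we abbreviate $\cO_m=\cM_0^\reg(m)$.

\begin{lemma}\label{lem:const}
The cohomology sheaves of $\pi(m)$ are constant on every stratum $\cO_{m'}$. They vanish there unless $m'\le m$.
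\end{lemma}

\begin{proof}
The second claim follows from Lemma~\ref{lem:fibre}. Let $m=m'+\be$ and $J=J_{\bu(m')}$.

The algebra $\cR$ is graded by path length and $\cP$ is finite-dimensional, so all paths of some length $n$ lie in $\cR\epsilon\cR$. Hence the $\cS$-module $\cR\epsilon$ is generated by finitely many paths $g_1,\dots,g_t$, of length at most $n$. Evaluation at these paths embeds $K_RN$ in the fixed vector space $N^t$. The linear equations of this subspace, and the action of $\cR$ on it, have coefficients which are regular functions of $N$. By Lemma~\ref{lem:fibre}, $K_RN$ and $K_{LR}N=N\cR$ have constant dimension on $\cO_{m'}$, so they form vector bundles there. The quotient is a vector bundle $\mathcal J$ of $\cP$-modules, with all fibres isomorphic to $J$.

This bundle is locally trivial as a bundle of modules. Indeed, $DJ$ is a sum of representable modules, so an isomorphism $DJ\to D\mathcal J_N$ amounts to a choice of vectors at the corresponding vertices. Extend these vectors to local sections. The resulting homomorphisms are invertible near $N$.

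So the varieties $\Gr_\be(\mathcal J_N)$ form a fibre bundle over $\cO_{m'}$ with structure group $\Aut_\cP(J)$. Taking preimages in $K_RN$ defines a morphism from its total space to $\pi^{-1}(\cO_{m'})\subseteq\cM(m)$. This morphism is proper, and bijective by Lemma~\ref{lem:fibre}, so it is a homeomorphism. The group $\Aut_\cP(J)$ is Zariski open in the vector space $\End_\cP(J)$. It is therefore connected, and acts trivially on $H^*(\Gr_\be(J))$. The lemma follows by proper base change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
By (G1) and the decomposition theorem \cite{BBD}, $\pi(m)$ is a Verdier self-dual sum of shifted simple perverse sheaves. By Lemma~\ref{lem:const}, the cohomology sheaves of each summand are constant on every connected component of every stratum. The support of a simple summand is thus a union of such components. One of them, say $C$, is open and dense in the support, and the summand is a shift of $\IC(C)$ with the trivial local system. By (G2) and Lemma~\ref{lem:fibre}, $\cO_m$ is open in the image of $\pi$, and $\pi$ is a homeomorphism over it. Hence
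\begin{equation}\label{eq:dec}
\pi(m)\cong\cL(m)\oplus\bigoplus_{m'<m}\ \bigoplus_{C\subseteq\cO_{m'}}a_C\IC(C),
\end{equation}
where each $a_C\in\N[v,v^{-1}]$ is invariant under $v\mapsto v^{-1}$.

It remains to show that $a_C$ depends only on the stratum containing $C$. We use the usual Kazhdan-Lusztig recursion (cf. \cite{Na04}). Let $\delta_N(\cF)=\sum_n\dim\mathcal H^{-n}(\cF)_Nv^n$. By induction on $m$, we prove at the same time that $\delta_N(\cL(m))$ depends only on the stratum $\cO_{m'}$ containing $N$. This is clear unless $m'<m$, and for $m'<m$ we use descending induction on $m'$.

Let $N\in C\subseteq\cO_{m'}$ and $b=\dim C=\dim\cM(m')$. The closure of $\cO_{m''}$ lies in the image of $\cM(m'')$, so it contains $N$ only if $m''\ge m'$. Taking stalks in \eqref{eq:dec} gives
\[
v^{-b}\Big(\delta_N(\pi(m))-\sum_{m'<m''<m}a_{m,m''}\,\delta_N(\cL(m''))\Big)=a_C+v^{-b}\delta_N(\cL(m)).
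\]
The left side is independent of $N\in\cO_{m'}$, by Lemma~\ref{lem:const} and the two induction hypotheses. The last term lies in $v\Z[v]$, by the support condition for intersection cohomology. So the left side determines the terms of $a_C$ of degree $\le0$, and by symmetry all of $a_C$. Therefore both terms on the right are independent of $N\in\cO_{m'}$.
\end{proof}

\end{document}
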